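# Density of quantum representations for non-orientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mapping class group of a non-orientable surface acts on the state space which a 3d TFT assigns to its oriented double. We determine the closure of the image of the twist subgroup for the $\mathrm{SO}(3)$ theory at any prime level $p\ge5$, for surfaces of genus at least 7 with any number of boundary components. For each boundary colouring there is exactly one invariant line, and the image is dense in the product of the special orthogonal groups of the complements of these lines. This is the non-orientable counterpart of the density theorems of Larsen–Wang and Detcherry–Godfard–Santharoubane.

We deduce that the twist subgroup of a non-orientable surface of genus at least 7, with or without marked points, is residually finite simple.

## 1 Introduction

A 3-dimensional topological field theory (TFT) provides projective representations of the mapping class groups of oriented surfaces, and a basic problem is to determine how large their images are. The best understood example is the $\mathrm{SO}(3)$ theory at a prime level $p\ge5$ [BHMV, Tu]. Larsen and Wang proved density in the projective unitary group for closed surfaces [LW]. Funar [Fu] and Masbaum–Reid [MR1] used this to construct finite simple quotients of mapping class groups. Recently, Detcherry, Godfard and Santharoubane proved density for arbitrary boundary colours in genus at least 3 [DGS]. They deduced that the pure mapping class groups of these surfaces are residually finite simple, answering a question from [MR2].

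In this paper we solve the corresponding problems for non-orientable surfaces of genus at least 7. Such a surface $N$ is the quotient of a closed oriented surface $\Sigma$ by an orientation reversing involution, so its mapping class group acts on the state space of $\Sigma$. These representations contain the correlators of unoriented conformal field theories [FFFS]. They are also the monodromy representations of conformal blocks over moduli spaces of non-dividing real curves.

Arithmetic quotients of non-orientable mapping class groups have been obtained from the homology of covers [DS], and subgroups of small index are studied in [Sz]. As far as we know, neither the irreducible summands of their quantum representations nor the closures of the images had been determined.

### Statement of the main results

Let $\sigma$ be an orientation reversing involution of a closed connected oriented surface $\Sigma$. Suppose that $N=\Sigma/\sigma$ is non-orientable, of genus $h$ and with $n\ge0$ boundary circles. The *twist subgroup* $\mathcal T(N)$ is the index two subgroup of the mapping class group generated by Dehn twists.

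Let $\Lambda=\{0,2,\dots,p-3\}$ be the set of colours. Cutting along the fixed circles of $\sigma$ decomposes the state space as $V(\Sigma)=\bigoplus_{\lambda\in\Lambda^n}V_\lambda$. The group $\mathcal T(N)$ acts linearly on each summand.

**Theorem** (Theorem 4.4). *Let $p\ge5$ be prime and let $h\ge7$. Each $V_\lambda$ is the orthogonal sum of a trivial one-dimensional representation of $\mathcal T(N)$ and an irreducible representation $V^0_\lambda$. The latter has an invariant real form $V^0_{\lambda,\mathbb R}$, and the closure of the image of $\mathcal T(N)$ is*
$$\prod_{\lambda\in\Lambda^n}\mathrm{SO}\big(V^0_{\lambda,\mathbb R}\big).$$

In the orientable case, the twists along a pants decomposition have a simple joint spectrum. This fails here, since a twist of $N$ lifts to a pair of opposite twists of $\Sigma$. Instead we cut $N$ along one-sided curves, which presents $V_\lambda$ as a sum of matrix algebras. The main step is to compare two such presentations which differ only inside a projective plane with two holes. An elementary Lie algebra argument then produces the orthogonal groups.

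Recall that a group is *residually finite simple* if every non-trivial element survives in some non-abelian finite simple quotient.

**Theorem** (Theorem 5.2). *For $h\ge7$ and $n\ge0$, the twist subgroup of the closed non-orientable surface of genus $h$ with $n$ marked points is residually finite simple. The quotients can be chosen to be orthogonal groups.*

We also obtain a non-orientable version of a theorem of Wong [Wo] on the values of quantum invariants (Proposition 5.3).

Section 2 collects the properties of the TFT that we need and proves two preparatory statements. In Section 3 we set up the representations and compare their decompositions. Section 4 contains the proof of the density theorem, and Section 5 the applications.

### Conventions

We fix a prime $p\ge5$, except in Section 5.1, where it varies. Surfaces are compact, and curves are simple and closed. The genus of a non-orientable surface is its number of crosscaps. The mapping class group $\mathrm{Mod}(F)$ fixes $\partial F$ pointwise, and it preserves the orientation if $F$ is oriented. For a connected oriented surface of genus at least 3, this group is generated by Dehn twists and is perfect [FM]. We will use repeatedly that two linear representations of a perfect group coincide if they coincide projectively.

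## 2 Preliminaries

We begin with the standard properties of the $\mathrm{SO}(3)$ theory, for which we refer to [BHMV, Tu] and to the summary in [DGS, Sec. 2]. We then extend the density theorem of [DGS] to all boundary colourings simultaneously, and give a criterion for a Lie algebra to contain an orthogonal one.

### 2.1 The SO(3) theory

We work at a root of unity for which the theory is unitary. An oriented surface $F$, with a colouring $x$ of its boundary circles by elements of $\Lambda$, has a finite dimensional Hilbert space $V(F;x)$. The group $\mathrm{Mod}(F)$ acts on it projectively by unitary operators. The twist coefficient and the dimension of a colour $i$ are
$$\theta_i=q^{i(i+2)},\qquad d_i=\frac{q^{2(i+1)}-q^{-2(i+1)}}{q^2-q^{-2}},$$
where $q$ is a primitive $p$-th root of unity. We use the following properties.

**(V1)** Disjoint unions go to tensor products. Cutting $F$ along disjoint curves decomposes $V(F;x)$ into the orthogonal sum of the spaces of the cut surface, indexed by the colourings of these curves. The decomposition is compatible with further cutting and with mapping classes of the cut surface. Up to an overall scalar, the twist along one of the curves acts by $\theta_i$ on the part where this curve has colour $i$.

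**(V2)** The space of a pair of pants with colours $(i,j,l)$ is one-dimensional if the triple is *admissible*, that is, if
$$|i-j|\le l\le i+j\quad\text{and}\quad i+j+l\le2p-4.$$
Otherwise it is zero.

**(V3)** Orientation reversing diffeomorphisms induce antiunitary maps. Up to scalars, these are compatible with composition and, summand by summand, with (V1).

**(V4)** A compact oriented 3-manifold $M$ determines a vector $Z(M)\in V(\partial M)$ up to a phase. Its span is preserved by every diffeomorphism of $\partial M$ which extends over $M$. Gluing two manifolds along their boundary corresponds to the inner product. The invariant $Z$ is multiplicative under connected sums up to a non-zero constant. We have $|Z(\#^gS^1\times S^2)|=D^{g-1}$, where $D=(\sum_id_i^2)^{1/2}>1$.

As $i$ runs through $\Lambda$, the number $(i+1)^2$ runs once through the non-zero squares modulo $p$. These sum to zero because $p\ge5$. Hence the $\theta_i$ are pairwise distinct, and
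$$\prod_{i\in\Lambda}\theta_i=q^{-(p-1)/2}.\tag{2.1}$$

For each $i\in\Lambda$ the interval $[i/2,\,p-2-i/2]$ contains an even integer $j$, and then $(j,j,i)$ is admissible. So a one-holed torus has a non-zero space for every colour. Any two colours belong to an admissible triple, so (V1) gives
$$\dim V(F;x)\ge|\Lambda|^{g-1}\tag{2.2}$$
for every connected $F$ of genus $g\ge1$ and every $x$.

### 2.2 Density for orientable surfaces

Our main external input is the following result.

**Theorem 2.1** ([DGS, Thm. 1.2]). *Let $S$ be a connected oriented surface of genus at least 3. For every boundary colouring $x$, the image of $\mathrm{Mod}(S)$ is dense in $\mathrm{PU}(V(S;x))$.*

We need to know that different colourings are independent. The reduction to pairs in the next proof is standard, and is used for Galois conjugate representations in [Fu].

**Proposition 2.2.** *For $S$ as above, the image of $\mathrm{Mod}(S)$ is dense in $\prod_x\mathrm{PU}(V(S;x))$, where $x$ runs over all boundary colourings.*

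*Proof.* The factors are non-abelian simple groups, and by Theorem 2.1 the closure of the image surjects onto each of them. By the Goursat–Hall lemma it is the whole product, unless two of its projections differ by an isomorphism of Lie groups. Such an isomorphism is induced by a unitary or antiunitary map
$$\phi\colon V(S;x)\to V(S;y)$$
which intertwines the projective actions. We show that the existence of $\phi$ forces $x=y$. Put $\varepsilon=1$ if $\phi$ is unitary and $\varepsilon=-1$ otherwise.

Let $c$ be a non-separating curve. By (2.2), every colour occurs on $c$ in both spaces. Since $\phi$ intertwines the twist along $c$ up to a scalar, there are a permutation $\pi$ of $\Lambda$ and a scalar $t$ such that $\phi$ maps colour $i$ to colour $\pi(i)$, and
$$\theta_{\pi(i)}=t\,\theta_i^{\varepsilon}.$$
In particular, $t=\theta_{\pi(0)}$ is a $p$-th root of unity. Taking the product over $i$ and using (2.1) gives $t=q^{\varepsilon-1}$. Thus $\pi$ does not depend on $c$. It is the identity if $\varepsilon=1$, and it satisfies $\pi(0)\ne0$ if $\varepsilon=-1$.

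Choose three curves which bound a pair of pants with connected complement. The complement has positive genus, so the triples of colours occurring on these curves are exactly the admissible ones. Hence $\pi$ preserves admissibility. Now $0$ is the only colour $i$ for which admissibility of $(i,j,l)$ forces $j=l$. It follows that $\pi(0)=0$, and so $\varepsilon=1$ and $\pi=\mathrm{id}$.

Finally, given a boundary circle $\beta$, choose two curves which together with $\beta$ bound a pair of pants with connected complement. The pair of colours $(0,j)$ occurs on these curves in $V(S;x)$ if and only if $j=x(\beta)$. The same holds for $y$, and therefore $x(\beta)=y(\beta)$. ∎

### 2.3 A criterion for orthogonal Lie algebras

For a Euclidean space $E$ we identify $\mathfrak{so}(E)$ with $\bigwedge^2E$. For a subspace $W\subset E$ we regard $\mathfrak{so}(W)$ as acting by zero on $W^\perp$.

**Lemma 2.3.** *Let $K=\prod_x\mathrm{PU}(m_x)$ be a finite product with all $m_x\ge3$. Let $K$ act orthogonally on*
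$$E=U\oplus\bigoplus_xA_x,$$
*where $U$ is trivial and $A_x$ is the adjoint representation of the factor with index $x$. Let $\mathfrak g\subset\mathfrak{so}(E)$ be a Lie subalgebra containing the Lie algebra of $K$. If $\mathfrak gU$ is not orthogonal to $A_x$, then there is a $\mathfrak g$-invariant subspace $W\supset A_x$ with $\mathfrak{so}(W)\subset\mathfrak g$.*

*Proof.* Let $\mathfrak k_x\subset\bigwedge^2A_x$ be the Lie algebra of the factor with index $x$. The adjoint representation of $\mathfrak{su}(m)$ occurs exactly once in its own exterior square. Hence the $A_x$-isotypic component of the $K$-module $\bigwedge^2E$ is
$$\mathfrak k_x\oplus(A_x\wedge U).$$
By assumption, some element of $\mathfrak g$ has a non-zero component in $A_x\wedge U$. Since $\mathfrak g$ is a $K$-submodule containing $\mathfrak k_x$, it meets $A_x\wedge U$ non-trivially. As $\mathrm{End}_K(A_x)=\mathbb R$, it contains $A_x\wedge u$ for some non-zero $u\in U$. These elements generate $\mathfrak{so}(A_x\oplus\mathbb Ru)$.

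We can therefore choose a subspace $W\supset A_x$ which is maximal subject to $\mathfrak{so}(W)\subset\mathfrak g$. Consider the decomposition of $\mathfrak{so}(W)$-modules
$$\mathfrak{so}(E)=\mathfrak{so}(W)\oplus(W\wedge W^\perp)\oplus\mathfrak{so}(W^\perp).$$
Since $\dim W\ge8$, the middle summand is the isotypic component of the absolutely irreducible module $W$. If some element of $\mathfrak g$ had a non-zero component there, then $\mathfrak g$ would contain $W\wedge y$ for a non-zero $y\in W^\perp$. It would then contain $\mathfrak{so}(W\oplus\mathbb Ry)$, contrary to maximality. So $\mathfrak g$ preserves $W$. ∎

## 3 Surfaces with involution

In this section we define the representation of $\mathcal T(N)$ and describe its restriction to large orientable subsurfaces. We then compare the descriptions obtained from two neighbouring subsurfaces. Throughout Sections 3 and 4, $(\Sigma,\sigma)$ and $N$ are as in the introduction, and $h\ge7$.

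### 3.1 The representation

Cutting $\Sigma$ along the fixed circles of $\sigma$ gives the orientation cover $\widetilde N$ of $N$. By (V1) we have
$$V(\Sigma)=\bigoplus_{\lambda\in\Lambda^n}V_\lambda,\qquad V_\lambda=V(\widetilde N;\lambda,\lambda).$$
Here the two circles of $\widetilde N$ above a boundary circle of $N$ carry the same colour.

A diffeomorphism of $N$ which is the identity near $\partial N$ has a unique orientation preserving lift to $\Sigma$. The lift commutes with $\sigma$, so it preserves the $(-1)$-eigenspace of $\sigma$ on $H_1(\Sigma;\mathbb R)$. This eigenspace is Lagrangian, and using it to define the TFT operators removes the anomaly; see [FFFS, Lem. 3.5, Prop. 3.6] and [HR, Sec. 5]. We obtain a linear unitary representation
$$\rho\colon\mathrm{Mod}(N)\to\mathrm U(V(\Sigma))$$
which preserves each $V_\lambda$. Since $h\ge7$, the subgroup $\mathcal T(N)$ is finitely generated and perfect [Ko, St2].

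### 3.2 Crosscap systems

Write $h=2k+r$ with $r\in\{1,2\}$, so that $k\ge3$.

**Definition 3.1.** A *crosscap system* is a tuple $\mu=(\mu_1,\dots,\mu_r)$ of disjoint one-sided curves in the interior of $N$ whose complement is orientable.

Crosscap systems exist by the classification of surfaces. Removing open Möbius bands around the $\mu_t$ leaves a connected orientable surface $S_\mu$ of genus $k$ with $n+r$ boundary circles. The preimage $\widetilde\mu_t\subset\Sigma$ of $\mu_t$ is a single circle. These circles and the fixed circles of $\sigma$ cut $\Sigma$ into two copies $S^+$ and $S^-$ of $S_\mu$, which are exchanged by $\sigma$.

For $a\in\Lambda^r$ put $H_{\lambda,a}=V(S^+;\lambda,a)$. By (V3), $\sigma$ induces an antiunitary map $s\colon H_{\lambda,a}\to V(S^-;\lambda,a)$. This identifies the tensor product of the two spaces with $\mathrm{End}(H_{\lambda,a})$. The identity endomorphism corresponds to
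$$1_{\lambda,a}=\sum_\alpha e_\alpha\otimes s(e_\alpha)\tag{3.1}$$
for an orthonormal basis $(e_\alpha)$. The line spanned by (3.1) does not change if we rescale $s$ or exchange the roles of $S^+$ and $S^-$.

Property (V1) now gives
$$V_\lambda=\bigoplus_{a\in\Lambda^r}\mathrm{End}(H_{\lambda,a})=U_\lambda\oplus\bigoplus_{a\in\Lambda^r}A_{\lambda,a}.\tag{3.2}$$
Here $U_\lambda$ is spanned by the vectors $1_{\lambda,a}$, and $A_{\lambda,a}$ consists of the traceless endomorphisms. We write $U_\lambda(\mu)$ and $A_{\lambda,a}(\mu)$ when the dependence on $\mu$ matters. By (2.2),
$$2\le\dim U_\lambda\le|\Lambda|^2<|\Lambda|^4-1\le\dim A_{\lambda,a}.\tag{3.3}$$

The perfect group $\mathrm{Mod}(S_\mu)$ maps to $\mathcal T(N)$ and acts on each $\mathrm{End}(H_{\lambda,a})$ by conjugation. By Proposition 2.2, the closure of its image under $\rho$ is the connected group
$$K_\mu=\prod_{\lambda,a}\mathrm{PU}(H_{\lambda,a}).\tag{3.4}$$
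In particular, $U_\lambda$ is the space of $K_\mu$-fixed vectors in $V_\lambda$, and the $A_{\lambda,a}$ are pairwise non-isomorphic irreducible $K_\mu$-modules.

### 3.3 Flipping a crosscap

Fix a crosscap system $\mu$ and one of its curves, which we take to be $\mu_1$. Choose separating curves $\gamma_1,\gamma_2$ which cut $S_\mu$ as
$$S_\mu=S_1\cup_{\gamma_1}Y\cup_{\gamma_2}S_2.$$
We require that $Y$ is a pair of pants adjacent to the Möbius band around $\mu_1$, and that $S_2$ is a one-holed torus. Then $S_1$ has genus $k-1\ge2$ and contains all other boundary circles.

The union $P$ of $Y$ and the Möbius band is a projective plane with two holes. Its preimage $\widetilde P$ is a sphere with four boundary circles $\gamma_1^\pm,\gamma_2^\pm$. We picture it as a round sphere with the antipodal involution, with the holes placed along the equator in the order
$$\gamma_1^+,\ \gamma_2^+,\ \gamma_1^-,\ \gamma_2^-.$$
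Then $\widetilde\mu_1$ is a great circle through the poles which separates $\gamma_1^+,\gamma_2^+$ from the other two holes.

A second great circle through the poles separates $\gamma_1^+,\gamma_2^-$ from the other two. It covers a one-sided curve $\mu_1'\subset P$ whose complement in $P$ is again a pair of pants. Since $\gamma_1$ and $\gamma_2$ are separating, replacing $\mu_1$ by $\mu_1'$ gives another crosscap system $\mu'$. We call it a *flip* of $\mu$.

Fix $\lambda$, and if $r=2$ fix also a colour $b$ on $\widetilde\mu_2$. For $r=1$ the symbol $b$ is to be omitted. For $c\in\Lambda$ we abbreviate $1_{\lambda,(c,b)}$ and $A_{\lambda,(c,b)}$ to $1_c$ and $A_c$. We write $1'_c$ and $A'_c$ for their counterparts for $\mu'$.

Consider the summand of $V_\lambda$ in which $\widetilde\mu_2$ has colour $b$, both $\gamma_1^\pm$ have colour $i$, and both $\gamma_2^\pm$ have colour $j$. It has the form $E_{ij}\otimes L_{ij}$, where
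$$E_{ij}=\mathrm{End}\,V(S_1^+;\lambda,b,i)\otimes\mathrm{End}\,V(S_2^+;j),\qquad L_{ij}=V(\widetilde P;i,j,i,j).$$
Put $e=\mathrm{id}\otimes\mathrm{id}\in E_{ij}$. By (2.2), we have $e\neq0$ and $\dim E_{ij}>1$. Cutting along $\widetilde\mu_1$ or along $\widetilde\mu_1'$ gives two orthogonal decompositions into lines,
$$L_{ij}=\bigoplus_c\ell_c=\bigoplus_c\ell'_c,$$
both indexed by the colours $c$ for which $(i,j,c)$ is admissible. For other $c$ we set $\ell_c=\ell'_c=0$.

**Lemma 3.2.**

1. *The orthogonal projections of $1_c$ and $1'_c$ to $E_{ij}\otimes L_{ij}$ span $e\otimes\ell_c$ and $e\otimes\ell'_c$, respectively.*
2. *If $x\in E_{ij}$ is orthogonal to $e$, then $x\otimes\ell_c\subset A_c$ and $x\otimes\ell'_c\subset A'_c$.*

*Proof.* By (V1),
$$H_{\lambda,(c,b)}=\bigoplus_{i,j}V(S_1^+;\lambda,b,i)\otimes V(Y^+;i,j,c)\otimes V(S_2^+;j).$$
The identity of this space is the sum of the identities of the summands. Moreover,
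$$\ell_c=V(Y^+;i,j,c)\otimes V(Y^-;i,j,c).$$
Together with (V3), this proves part 1 for $1_c$. For $\mu'$, the half of $\Sigma$ which contains $S_1^+$ contains $S_2^-$ instead of $S_2^+$. As noted after (3.1), this exchange does not affect the line spanned by $e$. So the same argument applies to $1'_c$.

For part 2, the space $x\otimes\ell_c$ has colour $(c,b)$ on the circles $\widetilde\mu_t$. It therefore lies in $\mathrm{End}(H_{\lambda,(c,b)})$, and by part 1 it is orthogonal to $1_c$. The same reasoning applies to $\mu'$. ∎

We only need to compare the two decompositions of $L_{ij}$ in a two-dimensional case.

**Lemma 3.3.** *Let $c$ and $c+2$ be colours, and put $i=p-3$ and $j=p-3-c$. Then $L_{ij}$ is two-dimensional, and the four lines $\ell_c,\ell_{c+2},\ell'_c,\ell'_{c+2}$ are pairwise distinct.*

*Proof.* By (V2), the triple $(i,j,l)$ is admissible exactly for $l=c$ and $l=c+2$. Suppose that two of the four lines coincide. By orthogonality, the two unordered pairs of lines then coincide. The twists $T$ and $T'$ along $\widetilde\mu_1$ and $\widetilde\mu'_1$ are thus simultaneously diagonal. Since $\theta_{c+2}/\theta_c=q^{4(c+2)}$, the ratio of the eigenvalues of $TT'$ is $1$ or $q^{\pm8(c+2)}$.

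By the lantern relation in $\widetilde P$, the operator $TT'$ is a scalar multiple of the inverse twist along a curve separating $\gamma_1^\pm$ from $\gamma_2^\pm$. The colours on this curve are $0$ and $2$. So the ratio also equals $\theta_2^{\pm1}=q^{\pm8}$. As $q^8\ne1$, we obtain $c+2\equiv\pm1\pmod p$. This is impossible, because $2\le c+2\le p-3$. ∎

## 4 The closure of the image

We now combine the groups $K_\mu$ for all crosscap systems. We first determine their common fixed vectors and then their common invariant subspaces. After that, Lemma 2.3 yields the main theorem.

### 4.1 Invariant vectors

The vector constructed in the next proof comes from the connecting manifold of [FFFS]. The comparison used to prove its uniqueness is a form of the crosscap constraint of conformal field theory [FPS].

**Proposition 4.1.** *The vectors of $V_\lambda$ which are fixed by all the groups $K_\mu$ form a line $\mathbb Cw_\lambda$. This line is also the space of $\mathcal T(N)$-fixed vectors.*

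*Proof.* **Uniqueness.** Let $v$ be a common fixed vector and let $\mu'$ be a flip of $\mu$. Then $v$ lies in both $U_\lambda(\mu)$ and $U_\lambda(\mu')$. Fix $b$ as in Section 3.3, and let $v_c$ and $v'_c$ be the coefficients of $1_c$ and $1'_c$ in the two expansions of $v$.

First project to the summand with $(i,j)=(c,0)$, where $L_{ij}=\ell_c=\ell'_c$. Lemma 3.2 shows that $v_c=0$ if and only if $v'_c=0$.

Next project to the summand of Lemma 3.3. We obtain
$$v_cy_c+v_{c+2}y_{c+2}=v'_cy'_c+v'_{c+2}y'_{c+2},$$
where the vectors $y_c,y_{c+2},y'_c,y'_{c+2}$ span four distinct lines. If $v_c=0$, then $v'_c=0$, and this equation forces $v_{c+2}=0$. The converse follows in the same way.

We can apply this to each curve of $\mu$ and to each value of $b$. Hence, if one coefficient of $v$ in the basis $(1_{\lambda,a})_a$ vanishes, they all do. The common fixed space therefore has dimension at most one.

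**Existence for $n=0$.** Let $B$ be the mapping cylinder of $\Sigma\to N$. It is an orientable interval bundle over $N$ with boundary $\Sigma$. Lifts of diffeomorphisms of $N$ extend over $B$. By (V4) and perfectness, $Z(B)$ is fixed by $\mathcal T(N)$.

It remains to check that $Z(B)\ne0$. Since $N$ is a connected sum of $h$ projective planes, it embeds in $\#^h\mathbb{RP}^3$, with regular neighbourhood $B$. By (V4) it suffices to show $Z(\mathbb{RP}^3)\ne0$. The surgery formula expresses this number as a non-zero multiple of $\sum_i\theta_i^2d_i^2$. Substituting $u=i+1$, the latter is a non-zero multiple of
$$\sum_{u\in\mathbb Z/p}q^{2u^2}\big(q^{4u}+q^{-4u}-2\big)=2\big(q^{-2}-1\big)\sum_{u\in\mathbb Z/p}q^{2u^2}.$$
The last sum is a quadratic Gauss sum, so it is non-zero.

**Existence for $n>0$.** Glue a one-holed torus to each boundary circle of $N$. Let $\widehat w\ne0$ be the fixed vector just constructed for the resulting closed surface $\widehat N$. In the state space of the double of $\widehat N$, consider the summand where the circles above $\partial N$ are coloured by $(\lambda,\lambda)$. It has the form $V_\lambda\otimes Q$, where $Q$ is the space of the tori.

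A crosscap system of $N$ is also one of $\widehat N$. Expand $\widehat w$ in the corresponding identity endomorphisms. By (2.2), each of them has a non-zero projection to $V_\lambda\otimes Q$. These projections have different colours on the circles $\widetilde\mu_t$, so the projection of $\widehat w$ is non-zero.

For every crosscap system $\mu$ of $N$, the group $\mathrm{Mod}(S_\mu)$ fixes this projection and acts on $V_\lambda\otimes Q$ by $\rho\otimes\mathrm{id}$. Hence $V_\lambda$ contains a non-zero common fixed vector.

Finally, $\mathcal T(N)$ permutes the crosscap systems and so preserves the line $\mathbb Cw_\lambda$. Being perfect, it acts trivially on this line. Conversely, a vector fixed by $\mathcal T(N)$ is fixed by every $K_\mu$. ∎

We denote the orthogonal complement of $w_\lambda$ in $V_\lambda$ by $V^0_\lambda$. It contains all the spaces $A_{\lambda,a}(\mu)$.

### 4.2 Invariant subspaces

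**Proposition 4.2.** *The only subspaces of $V_\lambda$ which are invariant under all the groups $K_\mu$ are $0$, $\mathbb Cw_\lambda$, $V_\lambda^0$ and $V_\lambda$.*

*Proof.* Let $\Pi$ be the orthogonal projection onto such a subspace, and fix $\mu$. By (3.2), (3.4) and Schur's lemma, $\Pi$ acts on $A_{\lambda,a}(\mu)$ by a scalar $t_a\in\{0,1\}$. The same holds for any flip $\mu'$ of $\mu$.

Take $i,j$ as in Lemma 3.3, and choose a non-zero $x\in E_{ij}$ orthogonal to $e$. By Lemma 3.2, the lines
$$x\otimes\ell_c,\qquad x\otimes\ell_{c+2},\qquad x\otimes\ell'_c$$
are eigenlines of $\Pi$. They are three distinct lines in the plane $x\otimes L_{ij}$, so $\Pi$ is a scalar on this plane. Thus $t_{(c,b)}=t_{(c+2,b)}$. Applying this to each curve of $\mu$, we see that $t_a$ does not depend on $a$.

Replacing $\Pi$ by $1-\Pi$ if necessary, we may assume that all $t_a$ vanish. Then the image of $\Pi$ lies in $U_\lambda(\mu)$. By (3.3) it is too small to contain $A_{\lambda,a}(\nu)$ for any crosscap system $\nu$. It therefore lies in $U_\lambda(\nu)$ for all $\nu$, and by Proposition 4.1 it is $0$ or $\mathbb Cw_\lambda$. ∎

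### 4.3 The real structure and density

Let $J$ be an antiunitary operator on $V(\Sigma)$ induced by $\sigma$.

**Lemma 4.3.** *The operator $J$ commutes with $\mathcal T(N)$, preserves each $V_\lambda$, and satisfies $J^2=1$.*

*Proof.* By (V3), $J$ preserves each $V_\lambda$, and $J^2$ is a scalar. Moreover, the linear representations $J\rho J^{-1}$ and $\rho$ agree projectively. They therefore agree on the perfect group $\mathcal T(N)$. By Proposition 4.1, $J$ then preserves the line $\mathbb Cw_\lambda$. An antiunitary operator on a line squares to the identity, so $J^2=1$. ∎

We write $W_{\mathbb R}$ for the $J$-fixed part of a $J$-stable subspace $W$. Since $J$ commutes with every $K_\mu$, the spaces $U_\lambda$, $A_{\lambda,a}$ and $V^0_\lambda$ are all $J$-stable.

**Theorem 4.4.** *Let $p\ge5$ be prime and let $h\ge7$. Then $V_\lambda=\mathbb Cw_\lambda\oplus V^0_\lambda$ is the decomposition of $V_\lambda$ into irreducible representations of $\mathcal T(N)$, and*
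$$\overline{\rho(\mathcal T(N))}=\prod_{\lambda\in\Lambda^n}\mathrm{SO}\big(V^0_{\lambda,\mathbb R}\big).$$

*Proof.* The first statement follows from Propositions 4.1 and 4.2.

Let $G$ be the closure of the image and let $\mathfrak g$ be its Lie algebra. By Lemma 4.3, $G$ lies in the product of the groups $\mathrm O(V^0_{\lambda,\mathbb R})$. As $\mathcal T(N)$ is perfect, it lies in the product of the special orthogonal groups. These are connected, so it remains to show that $\mathfrak{so}(V^0_{\lambda,\mathbb R})\subset\mathfrak g$ for each $\lambda$.

The groups $K_\mu\subset G$ are connected. Hence Proposition 4.2 also lists all $\mathfrak g$-invariant subspaces of $V_\lambda$. Fix $\mu$. By (3.3), $U_\lambda$ is not on this list. Since $\mathfrak g$ preserves $V_\lambda$, the space $\mathfrak gU_{\lambda,\mathbb R}$ fails to be orthogonal to some $(A_{\lambda,a})_{\mathbb R}$.

Apply Lemma 2.3 to the action of $K_\mu$ on $V(\Sigma)_{\mathbb R}$. We obtain a $\mathfrak g$-invariant subspace $W\supset(A_{\lambda,a})_{\mathbb R}$ with $\mathfrak{so}(W)\subset\mathfrak g$. Both $W$ and $V^0_{\lambda,\mathbb R}$ are irreducible $\mathfrak g$-modules, and they intersect non-trivially. Therefore $W=V^0_{\lambda,\mathbb R}$. ∎

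**Remark 4.5.**

1. If $\Sigma/\sigma$ is orientable of genus at least 3, then $V_\lambda=\mathrm{End}\,V(\Sigma/\sigma;\lambda)$. By Proposition 2.2 the closure of the image is then a product of projective unitary groups acting by conjugation. Theorem 4.4 shows that no such tensor product structure survives in the non-orientable case.
2. Some lower bound on $h$ is necessary. The closed surface with $h=3$ has a unique isotopy class of one-sided curves with orientable complement, so every summand $\mathrm{End}(H_a)$ in (3.2) is invariant. Our proof does not cover $4\le h\le6$.

## 5 Applications

In this last section we draw two consequences of Theorem 4.4, one for finite quotients of twist subgroups and one for invariants of 3-manifolds.

### 5.1 Finite simple quotients

We pass from density to finite quotients by strong approximation, as was done for orientable surfaces in [Fu, MR1]. We use it in the following form, in which $F$ is the trace field of the adjoint representation.

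**Theorem 5.1** ([We], see also [Pi]). *Let $d>8$, and let $\Delta\subset\mathrm{PSO}_d(\overline{\mathbb Q})$ be finitely generated, perfect and Zariski dense. There are a number field $F$ and an $F$-form $\mathbf G$ of $\mathrm{PSO}_d$ with $\Delta\subset\mathbf G(F)$ such that, for all but finitely many primes $\mathfrak l$ of $F$, reduction modulo $\mathfrak l$ maps $\Delta$ onto the commutator subgroup of $\mathbf G(\mathcal O_F/\mathfrak l)$.*

These commutator subgroups are finite simple groups of type $\Omega_d$ or $\mathrm P\Omega^\pm_d$.

Let $\mathcal T_{h,n}$ be the twist subgroup of the closed non-orientable surface of genus $h\ge7$ with $n$ marked points. It is the image of $\mathcal T(N)$ under capping the boundary circles with marked discs. We need three known facts.

- The centre of $\mathcal T_{h,n}$ is trivial [St1].
- Lifting to the orientation cover embeds $\mathcal T_{h,n}$ in the pure mapping class group $\mathrm{PMod}_{h-1,2n}$ of the oriented surface of genus $h-1$ with $2n$ marked points [BC, GGM].
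- For each $p$, colour all $2n$ points by the even integer closest to $p/2$. Then every non-trivial element of $\mathrm{PMod}_{h-1,2n}$ acts non-trivially in the resulting projective representation for some $p$ [DGS, Thm. 1.4].

**Theorem 5.2.** *Let $h\ge7$ and $n\ge0$. For each prime $p\ge5$ and each $\lambda\in\Lambda^n$, the group $\mathcal T_{h,n}$ surjects onto finite simple orthogonal groups of degree $\dim V_\lambda-1$, in all but finitely many characteristics. Every non-trivial element of $\mathcal T_{h,n}$ survives in one of these quotients. In particular, $\mathcal T_{h,n}$ is residually finite simple.*

*Proof.* The projective action of $\mathcal T(N)$ on $V_\lambda$ factors through $\mathrm{PMod}_{h-1,2n}$, and hence through $\mathcal T_{h,n}$. An element acting as a scalar on $V_\lambda$ acts trivially, since it fixes $w_\lambda$. So the linear action also factors through $\mathcal T_{h,n}$.

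The projective representation is defined over a cyclotomic field, and its linear lift has determinant one by perfectness. The lift is therefore defined over $\overline{\mathbb Q}$. So are its unique non-trivial summand $V^0_\lambda$ and, up to a scalar, the invariant bilinear form on that summand.

Put $d=\dim V_\lambda^0$, which exceeds 8 by (3.3). By Theorem 4.4, the image $\Delta$ of $\mathcal T_{h,n}$ in $\mathrm{PSO}_d(\overline{\mathbb Q})$ is Zariski dense. It is finitely generated and perfect, so Theorem 5.1 gives the first statement.

Now let $f\in\mathcal T_{h,n}$ be non-trivial. Choose $g$ with $[f,g]\ne1$. By the facts listed above, there are $p$ and $\lambda$ for which $[f,g]$ acts non-trivially on $V_\lambda$, and hence on $V^0_\lambda$. Then $f$ does not act on $V^0_\lambda$ as a scalar, so its image in $\Delta$ is non-trivial. This image remains non-trivial modulo all but finitely many primes $\mathfrak l$. ∎

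Unlike the surjectivity theorem of [DGS] for orientable surfaces, this argument does not identify the exceptional characteristics.

### 5.2 Non-orientable 3-manifolds

Wong deduced from [LW] that the $\mathrm{SO}(3)$ invariants of closed oriented 3-manifolds are dense in $\mathbb C$ [Wo]. We adapt her use of Heegaard splittings to orientation covers. The additional point is to control the component along the invariant vector.

**Proposition 5.3.** *As $M$ ranges over closed connected non-orientable 3-manifolds, with orientation covers $\widetilde M$, the numbers $|Z(\widetilde M)|$ are dense in $[0,\infty)$.*

*Proof.* Let $X$ be a non-orientable handlebody of genus $g\ge4$, and put $N=\partial X$. Then $h=2g$ and $n=0$, and we drop the index $\lambda$. The orientation cover $\widetilde X$ is a handlebody of genus $2g-1$. By (V4), the vector $v=Z(\widetilde X)$ satisfies $\|v\|^2=D^{2g-2}$. Since $\sigma$ extends over $\widetilde X$, we may choose the phase of $v$ so that $Jv=v$. Write $v=v^1+v^0$ with $v^1\in\mathbb Cw$ and $v^0\in V^0_{\mathbb R}$.

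Split off an orientable solid torus from $X$ as a boundary connected summand, and let $T\subset N$ be the corresponding one-holed torus. Then $v$ lies in the summand
$$\mathrm{End}\,V(T^+;0)\otimes V'$$
in which both lifts of $\partial T$ have colour $0$. It is a pure tensor whose first factor has rank one. Using a crosscap system disjoint from $T$, we see that the component of $w$ in this summand has the form $\mathrm{id}\otimes w'$. Since $\dim V(T^+;0)=|\Lambda|$, it follows that
$$\|v^1\|^2\le\|v\|^2/|\Lambda|\le\|v\|^2/2.$$

For $f\in\mathcal T(N)$ put $M_f=X\cup_fX$. Then $|Z(\widetilde M_f)|=|\langle v,\rho(f)v\rangle|$. By Theorem 4.4, the numbers $\langle v,\rho(f)v\rangle$ are dense in the interval
$$\big[\,\|v^1\|^2-\|v^0\|^2,\ \|v\|^2\,\big].$$
This interval contains $[0,D^{2g-2}]$. Letting $g$ tend to infinity completes the proof. ∎
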